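\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[A residue proof for elementary Askey--Wilson functions]
{A residue proof of the determinant formula for elementary Askey--Wilson functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Diejen and Kirillov showed that, on a lattice of parameter values, the Askey--Wilson function is a plane wave times a ratio of two Cauchy-type determinants, and that the denominator factors completely. We give a short proof of both statements. The partial fraction expansion of the function in the spectral variable is a finite linear system, whose solution is the determinant formula. The factorization follows by sending the spectral variable to infinity.
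\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Notation}
Fix $0<q<1$ and put $p=q^{1/2}$. We write $(x)_k=\prod_{i=0}^{k-1}(1-xq^i)$, $(x_1,\dots,x_r)_k=(x_1)_k\cdots(x_r)_k$, and
\[
W(x_0;x_1,\dots,x_5;\zeta)=\sum_{k\ge0}\frac{1-x_0q^{2k}}{1-x_0}\,
\frac{(x_0,x_1,\dots,x_5)_k}{(q,qx_0/x_1,\dots,qx_0/x_5)_k}\,\zeta^k .
\]
Let $a,b,c,d$ be real with $abcd>0$. The dual parameters are
\[
\hat a=\sqrt{abcd/q},\qquad \hat b=ab/\hat a,\qquad \hat c=ac/\hat a,\qquad \hat d=ad/\hat a .
\]
In products, $e$ runs over $a,b,c,d$ and $\hat e$ over $\hat a,\hat b,\hat c,\hat d$. Signs $\pm$ are identified with $\pm1$.

The Askey--Wilson function of \cite{DK} is $\psi(q^x,q^{\hat x})=q^{x\hat x}F(q^x,q^{\hat x})$, where
\begin{equation}\label{def}
F(z,w)=\frac{(\hat aw)_\infty\prod_e(qezw/\hat a)_\infty}{(qw^2,q^2z^2w/\hat a)_\infty}\,
W\Bigl(\frac{qz^2w}{\hat a};\frac{qz}a,\frac{qz}b,\frac{qz}c,\frac{qz}d,\frac{qw}{\hat a};\hat aw\Bigr)
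\end{equation}
for $|\hat aw|<1$, and by meromorphic continuation elsewhere. The function $F$ is holomorphic near $(0,0)$. The theorem concerns the parameters
\begin{equation}\label{par}
a=q^{a_-+1},\quad b=-q^{a_++1},\quad c=q^{b_-+1/2},\quad d=-q^{b_++1/2},
\qquad a_\pm,b_\pm\in\mathbb Z .
\end{equation}
For each sign $s$ put
\begin{gather*}
\nu^s_\pm=a_\pm+sb_\pm,\qquad n^s_\pm=\max(\nu^s_\pm,\,-1-\nu^s_\pm),\qquad \delta_s=|n^s_+-n^s_-|,\\
I^s=\{1,2,\dots,\delta_s\}\cup\{\delta_s+2,\delta_s+4,\dots,n^s_++n^s_-\}.
\end{gather*}
Throughout, $y$ denotes a number of the form $y=sp^j$, with a sign $s$ and an integer $j\ge1$. Both $s$ and $j$ are regarded as functions of $y$. Let $Y=\{sp^j: s=\pm,\ j\in I^s\}$. For $y\in Y$ put
\[
\eta_y=\min\Bigl(j,\frac{j+\delta_s}2\Bigr),\qquad
\epsilon_y=\begin{cases}(-1)^{j-\eta_y}&\text{if } n^s_+\ge n^s_-,\\ (-1)^{\eta_y}&\text{if } n^s_+<n^s_-.\end{cases}
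\]
Define diagonal matrices $\bA(w)$, $\bB(z)$ and a Cauchy matrix $\bC$, all indexed by $Y$, by
\[
A_y=\frac{1-w/y}{1-wy},\qquad
B_y=\epsilon_y(pz)^j(1-y^2)\prod_{y'\in Y\setminus\{y\}}\Bigl|\frac{1-yy'}{y-y'}\Bigr|,\qquad
C_{yy'}=\frac1{1-yy'} .
\]
Finally, for an integer $K\ge0$, the ``tent polynomial'' of \cite{DK} is
\[
T_K(u)=\prod_{|m|<K,\ m\equiv K\ (\mathrm{mod}\ 2)}(1+p^mu)^{(K-|m|)/2}.
\]

\begin{theorem}
For the parameters \eqref{par}, let $\chi(z,w)=\det(\one+\bA(w)\bB(z)\bC)$ and $\tau(z)=\chi(z,0)=\det(\one+\bB(z)\bC)$. Then, as meromorphic functions,
\begin{align}
F(z,w)&=\chi(z,w)/\tau(z),\label{T1}\\
\chi(z,w)&=\sum_{J\subseteq Y}\ \prod_{y\in J}\Biggl(\epsilon_y(pz)^j\,\frac{1-w/y}{1-wy}
\prod_{y'\in Y\setminus J}\Bigl|\frac{1-yy'}{y-y'}\Bigr|\Biggr),\label{T2}\\
\tau(z)&=T_{|2a_++1|}(pz)\,T_{|2b_+|}(pz)\,T_{|2a_-+1|}(-pz)\,T_{|2b_-|}(-pz).\label{T3}
\end{align}
\end{theorem}

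This contains all three main theorems of \cite{DK}. With $z=q^x$, $w=q^{\hat x}$ and $a_\pm,b_\pm\ge0$, it gives their Theorems 3.1 and 3.2. Their Theorem 3.3, restated there as Theorem 5.1, is the factorization of $\tau$ for \emph{arbitrary} nonnegative integers $n^s_\pm$. Every such quadruple occurs above: take $\nu^+_\pm=n^+_\pm$, choose $\nu^-_\pm\in\{n^-_\pm,-1-n^-_\pm\}$ of the same parity as $\nu^+_\pm$, and solve for $a_\pm,b_\pm\in\mathbb Z$. Since $n^s_\pm+\frac12=|\nu^s_\pm+\frac12|$, we have
\[
\{|2a_\pm+1|,\ |2b_\pm|\}=\{n^+_\pm+n^-_\pm+1,\ |n^+_\pm-n^-_\pm|\},
\]
so \eqref{T3} is their product.

\subsection*{Previous work}
That $\psi$ is elementary at such parameters can be seen from Darboux transformations or shift operators; see Spiridonov and Zhedanov \cite{SZ}, Chalykh \cite[\S6]{Ch}, Haine and Iliev \cite{HI}, and also Stokman \cite[\S3]{St}. The closed formulas are due to van Diejen and Kirillov, first for a one-parameter subfamily \cite{DK0} and then in general \cite{DK}.

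To my knowledge, the proof in \cite{DK} is the only previous proof of the general result. It has two parts. The first proves \eqref{T3} independently of $\psi$. It rewrites $\tau$ as a ratio of alternants, bounds the corank of a polynomial matrix at every candidate zero, evaluates these bounds, and counts degrees. The second takes from the theory of the Toda chain a difference equation for soliton Baker--Akhiezer functions. It uses \eqref{T3} at two parameter values to identify this equation with the Askey--Wilson equation, and then compares asymptotics.

\subsection*{What is new}
The contribution of this note is a simpler proof, which runs in the opposite direction. We start from $F$ and compute its residues in $w$ (Lemmas \ref{pf} and \ref{res}). This gives \eqref{T1} directly, and \eqref{T3} follows on letting $w\to\infty$. The alternant and corank analysis is not needed, and neither is any result about the Toda chain. Apart from linear algebra, including Cauchy's determinant for \eqref{T2}, we use only the two classical identities in Section~\ref{inputs}. Both hold for all parameters, and neither involves a determinant.

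The proof also gives a little more. It treats all integers $a_\pm,b_\pm$ at once, which removes the parity restriction in \cite[Remark 3.2]{DK}. It also yields a formal determinant formula for arbitrary parameters; see the final remark.

The general mechanisms are old. Lemma \ref{pf} rests on the resonance phenomenon of the Frobenius method. Gasymov \cite{Ga} used it in this way for Schr\"odinger operators, and Zamolodchikov's recursion for conformal blocks \cite{Z} has the same shape. Closely related conditions define Chalykh's Baker--Akhiezer functions \cite{Ch}. The passage from a finite linear system to a Cauchy-type determinant is standard for reflectionless potentials \cite{KM}. We prove what we need of these.

\section{Two classical identities}\label{inputs}

The first identity is the Askey--Wilson difference equation, proved for this series by Ismail and Rahman \cite[(1.13)]{IR}; see also \cite[(2.1)--(2.5)]{HI}. In the normalization \eqref{def}, which is that of \cite[\S2]{DK}, it reads
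\begin{equation}\label{E}
w\,U(z)F(qz,w)+w^{-1}F(z/q,w)=\bigl(w+w^{-1}+V(z)\bigr)F(z,w).
\end{equation}
Here, with $\alpha(z)=\prod_e(1-ez)\big/\bigl(\hat a(1-z^2)(1-qz^2)\bigr)$,
\begin{equation}\label{U}
U(z)=\alpha(z)\,\alpha\Bigl(\frac1{qz}\Bigr)=\frac{\prod_e(1-ez)(1-qz/e)}{(1-z^2)(1-qz^2)^2(1-q^2z^2)}
\end{equation}
and $V(z)=\alpha(z)+\alpha(1/z)-\hat a-\hat a^{-1}$. Note that $U(0)=1$ and $V(0)=0$. The explicit form of $V$ plays no further role.

The second identity is self-duality: near $(z,w)=(0,0)$,
\begin{equation}\label{D}
F(z,w)=\frac{(az)_\infty\prod_{\hat e}(q\hat ezw/a)_\infty}{(qz^2,q^2zw^2/a)_\infty}\,
W\Bigl(\frac{qzw^2}{a};\frac{qw}{\hat a},\frac{qw}{\hat b},\frac{qw}{\hat c},\frac{qw}{\hat d},\frac{qz}{a};az\Bigr).
\end{equation}
This is one application of Bailey's transformation \cite[(III.23)]{GR}. That transformation states that, for $\lambda=qx_0^2/(x_1x_2x_3)$ and when both series converge,
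\begin{multline*}
W\Bigl(x_0;x_1,\dots,x_5;\frac{q\lambda}{x_4x_5}\Bigr)
=\frac{(qx_0,\ qx_0/(x_4x_5),\ q\lambda/x_4,\ q\lambda/x_5)_\infty}{(q\lambda,\ q\lambda/(x_4x_5),\ qx_0/x_4,\ qx_0/x_5)_\infty}\\
\times W\Bigl(\lambda;\frac{\lambda x_1}{x_0},\frac{\lambda x_2}{x_0},\frac{\lambda x_3}{x_0},x_4,x_5;\frac{qx_0}{x_4x_5}\Bigr).
\end{multline*}
To get \eqref{D} from \eqref{def}, take $(x_0,\dots,x_5)=(qz^2w/\hat a,\,qz/b,\,qz/c,\,qz/d,\,qz/a,\,qw/\hat a)$, so that $\lambda=qzw^2/a$.

\section{Partial fractions in the spectral variable}

In this section the parameters are arbitrary. Write $F(z,w)=\sum_{n\ge0}f_n(w)z^n$ near the origin. For $y=sp^j$ define
\begin{equation}\label{beta}
\beta_y=-\,\frac{(qa)^j\prod_{\hat e}\bigl(q/(y\hat e)\bigr)_j}{2\,(q)_j\,(q^{1-j})_{j-1}} .
\end{equation}

\begin{lemma}\label{pf}
The $f_n$ are rational functions without poles in $|w|\le1$. As formal power series in $z$,
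\begin{equation}\label{PF}
F(z,w)=1-\sum_{y}\frac{w}{y(1-wy)}\,\beta_y\,z^jF(z,y),
\end{equation}
where the sum runs over all $y=\pm p^j$ with $j\ge1$.
\end{lemma}

\begin{proof}
\emph{The poles.} The series \eqref{D} converges uniformly near the origin, so we may expand it in $z$ term by term. Its $k$th term, including the prefactor, is $\gamma_k(w)z^k$ times an element of $1+z\,\mathbb C[w][[z]]$, where
\[
\gamma_k(w)=\frac{a^k\prod_{\hat e}(qw/\hat e)_k}{(q)_k\,(qw^2)_k}.
\]
Hence $f_0=1$, and $f_n-\gamma_n$ is a $\mathbb C[w]$-linear combination of $\gamma_0,\dots,\gamma_{n-1}$. So $f_n$ is rational, and its finite poles are simple and lie among the points $1/y$ with $j\le n$. Taking limits coefficientwise, put
\[
\rho_y(z)=\lim_{w\to1/y}(1-wy)F(z,w).
\]
The $\gamma_k$ with $k<j$ are regular at $1/y$, and $(qw^2)_j=(qw^2)_{j-1}(1+wy)(1-wy)$. Therefore
\begin{equation}\label{lead}
\rho_y(z)=-y^{-2}\beta_y\,z^j+O(z^{j+1}).
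\end{equation}

\emph{The recursion.} Let $U_n,V_n$ be the Taylor coefficients of $U,V$. Multiplying \eqref{E} by $w$ and comparing coefficients of $z^n$ gives
\begin{equation}\label{rec}
(q^{-n}-1)(1-q^nw^2)\,f_n=\sum_{m<n}\bigl(wV_{n-m}-w^2q^mU_{n-m}\bigr)f_m\qquad(n\ge1).
\end{equation}
By induction, each $f_n$ with $n\ge1$ vanishes at $w=0$ and is bounded as $w\to\infty$. Such a rational function is determined by its principal parts, so
\begin{equation}\label{ML}
F(z,w)=1+\sum_y\frac{wy}{1-wy}\,\rho_y(z).
\end{equation}

\emph{The residues.} Multiply \eqref{E} by $1-wy$ and let $w\to1/y$. This shows that $\rho_y$ solves \eqref{E} with $w=1/y$. Since $q^j=y^2$, the power series $z^{-j}\rho_y(z)$ solves \eqref{E} with $w=y$. For $w=y$ the factor on the left of \eqref{rec} never vanishes, so a power series solution is determined by its constant term. By \eqref{lead}, it follows that $\rho_y(z)=-y^{-2}\beta_yz^jF(z,y)$. Substituting this into \eqref{ML} gives \eqref{PF}.
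\end{proof}

\section{The residues at the special parameters}

The set $Y$, the signs $\epsilon_y$ and the matrix $\bB$ all come from the single product \eqref{beta}.

\begin{lemma}\label{res}
For the parameters \eqref{par}, we have $\beta_y=0$ if $y\notin Y$, and $\beta_yz^j=B_y$ if $y\in Y$.
\end{lemma}

\begin{proof}
Fix $y=sp^j$. We first write $\beta_y$ symmetrically, and then read off when it vanishes, its sign and its modulus. For signs $\sigma,t$ put
\begin{gather*}
h_\sigma(r)=p^{-r/2}-\sigma p^{r/2},\qquad R=\{1-j,\,3-j,\,\dots,\,j-1\},\\
L_t=\nu^t_-+\nu^t_++1,\qquad M_t=\nu^t_--\nu^t_+ .
\end{gather*}
By \eqref{par},
\[
(\hat a,\hat c,\hat b,\hat d)=(p^{1+L_+},\,p^{1+M_+},\,-p^{1+L_-},\,-p^{1+M_-}),\qquad
a=p^{1+(L_++M_++L_-+M_-)/2}.
\]
For $\hat e=tp^{1+K}$ we have
\[
\bigl(q/(y\hat e)\bigr)_j=\prod_{m\in R}(1-stp^{m-K})=p^{-jK/2}\prod_{m\in R}h_{st}(m-K).
\]
Also $1-q^i=p^ih_+(i)h_-(i)$ and $h_-(0)=2$. So the denominator of \eqref{beta} is $p^j\prod'_{-j<i\le j}h_+(i)h_-(i)$, where the prime means that the zero factor $h_+(0)$ is omitted. Thus
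\begin{equation}\label{sym}
\beta_y=-q^j\,Q_+Q_-,\qquad
Q_t=\frac{\prod_{m\in R}h_{st}(m-L_t)\,h_{st}(m-M_t)}{\prod'_{-j<i\le j}h_{st}(i)} .
\end{equation}

The substitution $\nu^t_+\mapsto-1-\nu^t_+$ sends $(L_t,M_t)$ to $(M_t,L_t)$, and $\nu^t_-\mapsto-1-\nu^t_-$ sends it to $(-M_t,-L_t)$. Neither changes $Q_t$, because $R=-R$ and $h_\sigma(-r)=-\sigma h_\sigma(r)$. So in \eqref{sym} we may, and now do, take
\[
L_t=n^t_-+n^t_++1,\qquad M_t=n^t_--n^t_+ .
\]
Then $L_t$ and $|M_t|=\delta_t$ have opposite parities, and
\begin{equation}\label{strings}
I^t=S(L_t)\sqcup S(\delta_t),\qquad\text{where } S(K)=\{k:\ 0<k<K,\ k\not\equiv K\ (\mathrm{mod}\ 2)\}.
\end{equation}

\emph{Vanishing.} We have $h_-(r)>0$, while $h_+(r)$ has the sign of $r$. So $Q_{-s}>0$, and $Q_s=0$ exactly when $L_s\in R$ or $\delta_s\in R$. Let $K$ be the one of $L_s,\delta_s$ whose parity differs from that of $j$. The other one is not in $R$. Hence
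\[
\beta_y\ne0\iff K\notin R\iff j<K\iff j\in I^s.
\]
From now on let $j\in I^s$.

\emph{Sign.} The denominator of $Q_s$ has $j-1$ negative factors. All $j$ factors $h_+(m-L_s)$ are negative, since $j<L_s$. With the minus sign in \eqref{sym}, this shows that the sign of $\beta_y$ is $(-1)^{\#\{m\in R\,:\,m<M_s\}}$. Exactly $\eta_y$ elements of $R$ are less than $\delta_s$. Since $\delta_s\notin R=-R$, exactly $j-\eta_y$ elements are less than $-\delta_s$. Now $M_s=-\delta_s$ if $n^s_+\ge n^s_-$, and $M_s=\delta_s$ otherwise. In both cases the sign is $\epsilon_y$.

\emph{Modulus.} Fix $t$ and write $[r]=|h_{st}(r)|$, except that $[0]=1$ when $t=s$. Then $[-r]=[r]$. The product $P(K)=\prod_{m\in R}[K+m]$ satisfies $P(k+1)/P(k-1)=[k+j]/[k-j]$. Telescoping over the two sets in \eqref{strings} gives
\[
|Q_t|=\frac{P(L_t)P(\delta_t)}{P(0)P(1)}=\prod_{k\in I^t}\frac{[k+j]}{[k-j]} .
\]
With $y'=tp^k$, the factor $[k+j]/[k-j]$ equals $|(1-yy')/(y-y')|$ if $y'\ne y$, and $p^{-j}(1-y^2)$ if $y'=y$. Hence
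\[
|\beta_y|=p^j(1-y^2)\prod_{y'\in Y\setminus\{y\}}\Bigl|\frac{1-yy'}{y-y'}\Bigr|. \qedhere
\]
\end{proof}

\section{Proof of the theorem}

\begin{proof}[Proof of \eqref{T1}]
Define column vectors indexed by $Y$ by
\[
\mathbf u_y=B_y/y,\qquad \mathbf v_y=\frac{w}{1-wy},\qquad \xi_y=\mathbf u_y\,F(z,y).
\]
Lemmas \ref{pf} and \ref{res} say that $F(z,w)=1-\mathbf v^{\mathsf T}\xi$. Putting $w=y\in Y$ gives $F(z,y)=1-y\,(\bC\xi)_y$, and multiplying by $\mathbf u_y$ gives $(\one+\bB\bC)\xi=\mathbf u$. Since $\bB(0)=0$, the matrix $\one+\bB\bC$ is invertible over $\mathbb C[[z]]$. By the formula for the determinant of a rank-one perturbation,
\[
F(z,w)=1-\mathbf v^{\mathsf T}(\one+\bB\bC)^{-1}\mathbf u
=\frac{\det(\one+\bB\bC-\mathbf u\mathbf v^{\mathsf T})}{\det(\one+\bB\bC)} .
\]
The $(y,y')$ entry of $\bB\bC-\mathbf u\mathbf v^{\mathsf T}$ is
\[
B_y\Bigl(\frac1{1-yy'}-\frac{w/y}{1-wy'}\Bigr)=\frac{1-wy}{1-wy'}\,A_yB_yC_{yy'} .
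\]
So this matrix is conjugate to $\bA\bB\bC$ by a diagonal matrix, and \eqref{T1} holds as an identity of power series in $z$. Both sides are holomorphic near $(0,0)$. They therefore agree there, and everywhere by continuation.
\end{proof}

\begin{proof}[Proof of \eqref{T2}]
As in \cite{DK}, expand $\det(\one+\bA\bB\bC)$ as the sum of the principal minors of $\bA\bB\bC$. By Cauchy's determinant formula, the minor indexed by $J\subseteq Y$ is
\[
\prod_{y\in J}\Biggl(\frac{A_yB_y}{1-y^2}\prod_{y'\in J\setminus\{y\}}\Bigl|\frac{y-y'}{1-yy'}\Bigr|\Biggr).
\]
This is the term of \eqref{T2} indexed by $J$.
\end{proof}

\begin{proof}[Proof of \eqref{T3}]
As $w\to\infty$ we have $A_y\to q^{-j}$, so $\bA(w)\bB(z)\to\bB(z/q)$. By \eqref{T1}, $F(z,\infty)=\tau(z/q)/\tau(z)$. Dividing \eqref{E} by $w$ and letting $w\to\infty$ gives $U(z)F(qz,\infty)=F(z,\infty)$. In other words,
\begin{equation}\label{tau}
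\Delta\tau=U,\qquad\text{where } (\Delta g)(z)=\frac{g(qz)\,g(z/q)}{g(z)^2}.
\end{equation}
A power series $g$ with $g(0)=1$ is determined by $\Delta g$, because $\Delta$ multiplies the coefficient of $z^n$ in $\log g$ by $q^n+q^{-n}-2$, which is nonzero for $n\ge1$. It therefore suffices to check that the right side of \eqref{T3} also satisfies \eqref{tau}.

Let $u=\pm pz$ and $E_K(u)=(1+p^Ku)(1+p^{-K}u)$. We have $T_0=T_1=1$. For $k\ge1$ we have $T_{k+1}/T_{k-1}=(-p^{1-k}u)_k$, and $\Delta$ maps this quotient to $E_{k+1}/E_{k-1}$. Hence
\[
\Delta T_K=E_K/E_{K\bmod 2}.
\]
Apply this to the four factors in \eqref{T3}. By \eqref{par}, the four numerators are $(1-ez)(1-qz/e)$ for $e=b,d,a,c$, in that order. The four denominators multiply to $(1-z^2)(1-qz^2)^2(1-q^2z^2)$. By \eqref{U}, the total is $U$.
\end{proof}

\begin{remark}
Lemma \ref{res} is needed only to make the matrices finite and to put their entries in the stated form. For arbitrary $a,b,c,d$, index the matrices by all $y=\pm p^j$, put $B_y=\beta_yz^j$, and define $\chi$ and $\tau$ as sums of principal minors. These are formal power series in $z$, because modulo $z^{N+1}$ only the indices with $j\le N$ contribute. The proofs of \eqref{T1} and \eqref{tau} apply modulo $z^{N+1}$ for every $N$. So $F=\chi/\tau$ holds as an identity of formal power series for all parameters, and taking logarithms in \eqref{tau} gives
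\[
\log\tau(z)=-\sum_{n\ge1}\frac{q^nz^n}{n(1-q^n)^2}
\Bigl(\sum_{e\in(a,b,c,d)}(e^n+q^ne^{-n})-\bigl(1+(-1)^n\bigr)(1+p^n)^2\Bigr).
\]
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ch} O. Chalykh, \emph{Macdonald polynomials and algebraic integrability}, Adv. Math. \textbf{166} (2002), 193--259.

\bibitem{DK0} J. F. van Diejen and A. N. Kirillov, \emph{Formulas for $q$-spherical functions using inverse scattering theory of reflectionless Jacobi operators}, Comm. Math. Phys. \textbf{210} (2000), 335--369.

\bibitem{DK} J. F. van Diejen and A. N. Kirillov, \emph{Elementary Askey--Wilson functions}, arXiv:2609.37390 (2026).

\bibitem{GR} G. Gasper and M. Rahman, \emph{Basic Hypergeometric Series}, 2nd ed., Cambridge University Press, 2004.

\bibitem{Ga} M. G. Gasymov, \emph{Spectral analysis of a class of second-order non-self-adjoint differential operators}, Funct. Anal. Appl. \textbf{14} (1980), 11--15.

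\bibitem{HI} L. Haine and P. Iliev, \emph{Askey--Wilson type functions with bound states}, Ramanujan J. \textbf{11} (2006), 285--329; arXiv:math/0203136.

\bibitem{IR} M. E. H. Ismail and M. Rahman, \emph{The associated Askey--Wilson polynomials}, Trans. Amer. Math. Soc. \textbf{328} (1991), 201--237.

\bibitem{KM} I. Kay and H. E. Moses, \emph{Reflectionless transmission through dielectrics and scattering potentials}, J. Appl. Phys. \textbf{27} (1956), 1503--1508.

\bibitem{SZ} V. Spiridonov and A. Zhedanov, \emph{Discrete Darboux transformations, the discrete-time Toda lattice, and the Askey--Wilson polynomials}, Methods Appl. Anal. \textbf{2} (1995), 369--398.

\bibitem{St} J. V. Stokman, \emph{Some remarks on very-well-poised ${}_8\phi_7$ series}, SIGMA \textbf{8} (2012), 039; arXiv:1204.0254.

\bibitem{Z} Al. B. Zamolodchikov, \emph{Conformal symmetry in two dimensions: an explicit recurrence formula for the conformal partial wave amplitude}, Comm. Math. Phys. \textbf{96} (1984), 419--422.

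\end{thebibliography}

\end{document}
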